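\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\AAA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Shorter Proofs for Static and Dynamic Geometric Approximation:\\
Piercing, Independent Set, Vertex Cover, and Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore and Chan (SODA 2025) obtained near-linear-time and fully dynamic approximation algorithms for four geometric optimization problems. We give simpler proofs of their lead theorem, on piercing boxes, and of three of its companions.
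\begin{itemize}
\item For $n$ boxes in $\R^d$, an $O(\delta^{-d}\log\log\OPT)$-approximate minimum piercing set can be computed in $n^{1+O(\delta)}$ time and maintained in $n^{O(\delta)}$ amortized update time. Our algorithm shrinks each box once, by a formula, and applies a known polynomial-time algorithm to small groups of shrunken boxes. It has no recursion, and its analysis is one counting argument. The same groups serve for maximum independent set of rectangles.
\item Their general framework for dynamic vertex cover follows from a short auction. Multiplicative weights, dynamic closest pairs, the rounding of an approximate LP solution, and the guessing of $\OPT$ all become unnecessary.
\item In bipartite intersection graphs, the same auction maintains $(1+\eps)$-approximations of both vertex cover and matching. The dependence of the update time on $\eps$ falls from $\eps^{-7}$ and $\eps^{-3}$, respectively, to $\eps^{-2}$, up to logarithmic factors.
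\end{itemize}
\end{abstract}

\section{Introduction}

This note concerns \emph{minimum piercing set} (MPS), \emph{maximum independent set} (MIS), \emph{minimum vertex cover} (MVC), and \emph{maximum-cardinality matching} (MCM) for a set of $n$ geometric objects.\footnote{Boxes and rectangles are closed and axis-aligned, $d$ is a constant, $\OPT$ is the optimal value, and $\log\log x$ stands for $\log\log(x+4)$. The notation $\OO$ suppresses powers of $\log n$, and in Sections~\ref{sec:mvc} and~\ref{sec:mcm} also a factor $\log(1/(\gamma\eps))$ or $\log(1/\eps)$.} Bhore and Chan~\cite{BC25} showed how to turn slow approximation algorithms for these problems into fast ones that also support insertions and deletions. We look for shorter routes to their bounds.

\paragraph{Minimum piercing set (MPS) and maximum independent set (MIS).}
MPS asks for the fewest points such that every object contains one of them. MIS asks for the largest subset of pairwise disjoint objects. In polynomial time, one can achieve ratio $O(\log\log\OPT)$ for piercing boxes~\cite{AES10,Ezra10} and ratio $O(1)$ for MIS of rectangles~\cite{Mit21}. Agarwal, Har-Peled, Raychaudhury, and Sintos~\cite{AHRS24} brought the time for piercing down to $\OO(n^{d/2})$. Bhore and Chan then reached $n^{1+O(\delta)}$ static time and $n^{O(\delta)}$ update time for both problems. Their piercing theorem~\cite[Theorem~2.2]{BC25} is the lead result of their paper, and it is our main target.

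Their proof is already short. It nests $d$ layers of $b$-ary interval trees, extending the divide-and-conquer of~\cite{AKS98}, and keeps all layers balanced by partial rebuilding. In each innermost subproblem, it selects representative boxes, pierces them, and enlarges the answer so that it pierces the other boxes too. Chan and Yu~\cite{CY25} extended the approach to estimating the MIS size in a stream of rectangles with bounded integer coordinates, a setting close to that of our Lemma~\ref{lem:int}. Bhore and Chan also gave simple algorithms for disks and hypercubes~\cite{BC25b}, which do not address arbitrary boxes.

\paragraph{Minimum vertex cover (MVC) and maximum-cardinality matching (MCM).}
These problems are posed on the intersection graph of the objects. The framework theorem of~\cite[Theorem~4.4]{BC25} reduces dynamic MVC to intersection detection and to static instances with at most about $2\,\OPT$ objects. Its proof solves the vertex cover LP by multiplicative weights, implemented with Eppstein's dynamic closest pairs~\cite{Epp95}. It then adapts the Nemhauser--Trotter kernel~\cite{NT75} to approximate LP solutions, and runs one copy of the algorithm for each guess of $\OPT$. Bipartite MCM~\cite[Theorem~5.2]{BC25} is handled separately, by a depth-first version of the Hopcroft--Karp algorithm.

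\paragraph{Our contributions.}
\begin{itemize}
\item We reprove the piercing theorem at full strength, static and dynamic, for real coordinates in any constant dimension (Theorem~\ref{thm:mps}). We do the same for unweighted and weighted MIS of rectangles (Theorem~\ref{thm:mis}).
\item We reprove the MVC framework theorem and the bipartite MCM theorem from one lemma, with better update times (Theorems~\ref{thm:mvc} and~\ref{thm:mcm}).
\end{itemize}
No lemma of~\cite{BC25} is assumed. As in that paper, the known polynomial-time algorithms for MPS and MIS are black boxes. We do not treat its results on MPS and MIS for fat objects, or on non-bipartite MCM.

\paragraph{Our techniques for MPS and MIS.}
The idea of rounding to grids with $n^{O(\delta)}$ lines and calling a black box belongs to Bhore and Chan. Our simplification lies in how the rounding is done. We first replace coordinates by order-preserving integer labels. The subproblem of a box can then be read off from the box alone, in all coordinates at once. This removes the nested trees, the induction on the dimension, and the recurrence for the ratio, and it confines all rebalancing to the labeling of $d$ sorted lists. We also round each box \emph{inward}, so that whatever pierces the rounded boxes pierces the input. Representatives and the enlargement step are then not needed for piercing.

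\paragraph{Our techniques for MVC and MCM.}
Here the method differs from that of~\cite{BC25}. We run the classical auction for bipartite matching~\cite{DGS86,Ber88} (see~\cite{ALT21,KNWW26} for recent treatments), with every vertex acting as both bidder and item. One threshold on the final prices gives the kernel. Passing to two copies of each vertex is due to Nemhauser and Trotter~\cite{NT75}. Cutting at a sparse layer is also a familiar idea, used for approximate vertex cover in~\cite{FK20,FFK21}. Periodic recomputation, with a known vertex cover keeping each recomputation cheap, follows Gupta and Peng~\cite{GP13}.

\section{Minimum Piercing Set (MPS)}\label{sec:mps}

We use two known facts. The first is the black box of~\cite{BC25}. Our reduction is deterministic; if the black box is randomized, the time bounds hold in expectation.

\begin{fact}[\cite{AES10,Ezra10}; see also \cite{AHRS24}]\label{fact:box}
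If a set of boxes in $\R^d$ can be pierced by $\tau$ points, then a piercing set of size $O(\tau\log\log\tau)$ can be found in polynomial time.
\end{fact}

The second is standard and has no geometric content. Appendix~\ref{app:label} includes its short proof.

\begin{fact}[List labeling~\cite{DS87,BCDFZ02}]\label{fact:label}
Consider an initially empty list that holds at most $N\ge2$ items and undergoes insertions and deletions at given positions. We can maintain integer labels in $[0,4N^2)$ that strictly increase along the list, with $O(\log N)$ amortized time and label changes per update.
\end{fact}

\subsection{Integer Coordinates}

Fix integers $b\ge2$ and $h\ge1$. Consider an interval $[l,r]$ with integer endpoints $0\le l<r<b^h$.
\begin{itemize}
\item Its \emph{level} is the largest $j\in\{0,\ldots,h-1\}$ such that $(l,r]$ contains a multiple of $b^j$.
\item Its \emph{core} is the closed interval from the first to the last multiple of $b^j$ in $(l,r]$.
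\item Its \emph{block} is the interval $[qb^{j+1},(q+1)b^{j+1})$, with $q$ an integer, that contains $[l,r]$. The block exists because $(l,r]$ contains no multiple of $b^{j+1}$.
\end{itemize}
For example, when $b=10$, the interval $[237,268]$ has level $1$, core $[240,260]$, and block $[200,300)$.

The \emph{core} of a box is the product of the cores of its $d$ sides, and its \emph{cell} is the product of their blocks. The \emph{type} of the cell is the vector of the $d$ levels. There are $h^d$ types, and distinct cells of one type are disjoint.

\begin{lemma}\label{lem:int}
For a set of $n$ boxes whose sides are as above, an $O(h^d\log\log\OPT)$-approximate minimum piercing set can be maintained in $O(b^{O(1)}+h+\log n)$ time per insertion or deletion.
\end{lemma}
\begin{proof}
Group the boxes by their cells. For each cell, pierce the distinct cores of its boxes by Fact~\ref{fact:box}, and output all points found. Every box contains its core, so the output is a piercing set.

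A cell has at most $b^{2d}$ distinct cores, since a block of level $j$ contains $b$ multiples of $b^j$. We keep the nonempty cells in a dictionary, each with its cores and their multiplicities. An update touches one cell, which we solve again in $b^{O(1)}$ time.

It remains to count the points. Let $[l,r]$ have level $j$, let $x\in[l,r]$, and put $x^-=b^j\lfloor x/b^j\rfloor$ and $x^+=x^-+b^j$. Then \emph{$x^-$ or $x^+$ lies in the core}. Indeed, for a multiple $z$ of $b^j$ in $(l,r]$, either $z\le x^-\le x$ or $x<x^+\le z$.

Let $P^*$ be an optimal piercing set and let $C$ be a cell. Round each point of $P^*\cap C$ down or up in each coordinate, at the levels of $C$, in all $2^d$ ways. By the observation above, the resulting $2^d|P^*\cap C|$ points pierce all cores of $C$. Every point lies in at most one cell of each type, so the size of the output is at most
\[
O(\log\log\OPT)\cdot\sum_C 2^d\,|P^*\cap C|\ \le\ O(\log\log\OPT)\cdot(2h)^d\,\OPT.\qedhere
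\]
\end{proof}

\subsection{Real Coordinates}

For fixed $\delta$, the logarithmic factors below are absorbed by $n^{O(\delta)}$, which is how the theorem is written in~\cite{BC25}.

\begin{theorem}[{\cite[Theorem~2.2]{BC25}}]\label{thm:mps}
Let $0<\delta\le1$. For $n$ boxes in $\R^d$, an $O(\delta^{-d}\log\log\OPT)$-approximate minimum piercing set can be computed in $\OO(n^{1+O(\delta)})$ time, and maintained under insertions and deletions in $\OO(n^{O(\delta)})$ amortized time.
\end{theorem}
\begin{proof}
For each axis, keep the $2n$ endpoints in a sorted, searchable list, with lower endpoints first in case of ties. Label these lists by Fact~\ref{fact:label}, starting afresh whenever $n$ doubles or halves. The labels lie below some $U=O(n^2)$. Apply Lemma~\ref{lem:int} to the labeled boxes, with $b=\lceil U^\delta\rceil$ and $h=\lceil\log_bU\rceil\le\lceil1/\delta\rceil$.

Labeling preserves which pairs of boxes intersect, and pairwise intersecting boxes have a common point. Hence $\OPT$ is unchanged. Whenever a cell is solved, we translate each of its points $p$ back to real coordinates: on axis $i$, take the coordinate of the last endpoint with label at most $p_i$. (If there is none, discard $p$.) If $p$ lies in a labeled box, then its translation lies in the original box.

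An update changes the labels of $O(\log n)$ boxes, amortized. Once the labels are settled, we delete and reinsert these boxes in Lemma~\ref{lem:int}, and carry out the update itself. Untouched cells keep their boxes, so their stored real points remain valid. The amortized cost is $\OO(b^{O(1)})=\OO(n^{O(\delta)})$. For the static bound, insert the boxes one at a time.
\end{proof}

\begin{remark}
The bound in Lemma~\ref{lem:int} involves no amortization. Suppose that an upper bound $N$ on $n$ is fixed in advance. Willard's labeling~\cite{Wil92} uses $O(N)$ labels and $O(\log^2N)$ worst-case time per update, so it gives $\OO(N^{O(\delta)})$ update time without amortization. Such a bound is suggested, without proof, in~\cite[Remark~2.4]{BC25}.
\end{remark}

\section{Maximum Independent Set (MIS)}

The same cells work for MIS. The black boxes are now polynomial-time algorithms for $m$ rectangles, with ratio $\alpha=O(1)$ in the unweighted case~\cite{Mit21} and $\alpha=O(\log\log m)$ in the weighted case~\cite{CW21}. The coin-flipping step below is taken from the second proof of~\cite[Lemma~3.1]{BC25}.

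\begin{theorem}[{\cite[Theorem~3.2]{BC25}}]\label{thm:mis}
For $n$ rectangles in $\R^2$, the time bounds of Theorem~\ref{thm:mps} hold for an $O(\delta^{-2})$-approximate maximum independent set, and for an $O(\delta^{-2}\log\log n)$-approximate maximum-weight independent set.
\end{theorem}
\begin{proof}
Use the labels and cells of Section~\ref{sec:mps}. In each cell, keep a heaviest rectangle for each core, by means of a priority queue, and run the black box on these at most $b^4$ rectangles. For each type, the union of the answers over its cells is independent. We track the weights of these $h^2$ unions and report the heaviest. The time analysis is unchanged.

Some type carries a $1/h^2$ fraction of the optimum. It therefore suffices to show that, within a cell, any independent set $I$ gives an independent set of kept rectangles with at least $1/16$ of its weight. The ratio is then $16h^2\alpha$.

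For a side $[l,r]$ of level $j$, define the \emph{indices} $\lfloor l/b^j\rfloor<\lfloor r/b^j\rfloor$. Within the cell, they are determined by the core. Flip a fair coin for each axis and each index. A rectangle of $I$ \emph{survives} if, on both axes, its lower index shows heads and its upper index shows tails. This has probability $1/16$, so for some outcome the survivors carry $1/16$ of the weight.

Two survivors are separated along some axis. There, the upper index of one is at most the lower index of the other, and the coins rule out equality. So any two rectangles of the cell with these two cores are disjoint. We may thus replace each survivor by the kept rectangle with the same core, and no weight is lost.
\end{proof}

\section{Minimum Vertex Cover (MVC)}\label{sec:mvc}

\subsection{Kernel via Auction}

Let $G=(V,E)$ be a graph with minimum vertex cover size $\OPT$, and let $k\ge1$ be an integer. Each vertex has a \emph{price} in $\{0,\ldots,k\}$ and may be \emph{marked}. An \emph{operation} changes a price or a mark, finds a neighbor of minimum price, or finds an unmarked neighbor. Initially all prices are $0$ and no vertex is marked.

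An \emph{assignment} $F$ is a set of ordered pairs $(v,u)$ with $uv\in E$, read as ``$v$ owns $u$'', in which each vertex owns at most one vertex and has at most one owner. A vertex occurs in at most two pairs, so
\begin{equation}\label{eq:weak}
|F|\le2|Y|\quad\text{for every vertex cover }Y.
\end{equation}

\begin{lemma}\label{lem:auction}
Given any vertex cover $X$, we can find, with $O(k(|X|+1))$ operations, an assignment $F$, a number $e\le2\,\OPT/k$, and a partition $V=L\cup K\cup H$ such that all neighbors of $L$ lie in $H$ and
\begin{equation}\label{eq:gap}
2|H|+|K|\ \le\ |F|+e.
\end{equation}
The sets $K$ and $H$ are listed explicitly, and the prices and marks are restored at the end.
\end{lemma}
\begin{proof}
To \emph{call} an unmarked vertex $v$, mark it and do the following.
\begin{quote}
If $v$ has no neighbor of price below $k$, stop. Otherwise $v$ \emph{bids}: it becomes the owner of a neighbor $u$ of minimum price, and the price of $u$ rises by $1$. If this displaces an earlier owner of $u$, repeat with that owner in the role of $v$.
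\end{quote}
Call every vertex of $X$. Then, for each $u\in X$ in turn, call unmarked neighbors of $u$ until none is left or $u$ has price $k$.

A vertex has positive price exactly when it has an owner, so there are at most $k|F|\le2k|X|$ bids. Each call in the second stage makes at least one bid. This bounds the number of operations, including those needed to undo the changes. At the end, two properties hold.
\begin{enumerate}
\item[(a)] \emph{A vertex with a neighbor of price below $k$ is an owner.} For a marked vertex, this follows from the stopping rule, as prices never fall. An unmarked vertex is outside $X$, so its neighbors are in $X$, and the second stage raised them all to price $k$.
\item[(b)] \emph{If $v$ owns a vertex of price $p$, then all neighbors of $v$ have price at least $p-1$.} This was true when $v$ made its last bid, and prices never fall.
\end{enumerate}

Choose the price $t\in\{1,\ldots,k\}$ held by the fewest vertices, and let $e$ be their number. Then $e\le|F|/k\le2\,\OPT/k$. Say that a vertex is \emph{cheap} if its price is below $t$. Give each vertex one point if it is not cheap, and one point if it has a cheap neighbor. Let $L$, $K$, and $H$ be the vertices with $0$, $1$, and $2$ points. A neighbor of a vertex of $L$ earns both points, so it lies in $H$. Only vertices occurring in $F$ earn points, so $K$ and $H$ can be listed with $O(|F|)$ operations.

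By (a), every vertex with a cheap neighbor is an owner. Apart from the $e$ vertices of price $t$, every vertex that is not cheap has price above $t$, and by (b) its owner has no cheap neighbor. So all but $e$ of the points correspond to distinct owners, which proves~\eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\OPT_K$ be the minimum vertex cover size of $G[K]$. Then $H$ together with any vertex cover of $G[K]$ is a vertex cover of $G$, and
\[
|K|\le2\,\OPT_K+e,\qquad |H|+\OPT_K\le\OPT+e.
\]
\end{lemma}
\begin{proof}
Every edge that misses $H$ lies inside $K$, which gives the first claim. Hence $|F|\le2|H|+2\,\OPT_K$ by~\eqref{eq:weak}, and~\eqref{eq:gap} gives the first inequality.

Let $X^*$ be a minimum vertex cover of $G$. A vertex of $L\setminus X^*$ can own only a vertex of $H\cap X^*$. Counting owners gives $|F|\le|H|+|K|+|L\cap X^*|+|H\cap X^*|$. By~\eqref{eq:gap}, $|H|-e\le|X^*\setminus K|\le\OPT-\OPT_K$.
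\end{proof}

\subsection{Dynamic Geometric MVC}

\begin{theorem}\label{thm:mvc}
Let $c\ge1$, $0<\gamma\le1$, and $0<\eps\le1/6$. Suppose that a class of objects admits:
\begin{enumerate}
\item[(i)] a structure $\DS_0$ for up to $n$ objects that supports insertions, deletions, and tests of whether a query object meets a stored object, each in $O(\tau_0(n))$ time;
\item[(ii)] an algorithm $\AAA$ that finds a $c$-approximate minimum vertex cover for $n$ objects in time $T(n)$, provided that $n\le(2+\gamma)\,\OPT$. Here $T(n)/n$ is nondecreasing and $T(2n)=O(T(n))$.
\end{enumerate}
Then a $c(1+O(\eps))$-approximate minimum vertex cover of the intersection graph can be maintained under insertions and deletions in amortized time
\[
\OO\left(\frac{\tau_0(n)}{\gamma\eps^2}+\frac{T(n)}{\eps n}\right).
\]
\end{theorem}
\begin{proof}
\emph{Operations.} Set $k=\lceil1/(\gamma\eps)\rceil$. Give the objects identifiers in a range of size $O(n)$, rebuilding when $n$ doubles or halves. Take a complete binary tree over the pairs (price, identifier) in lexicographic order. At each nonempty node, store the objects below it in a copy of $\DS_0$. To find a neighbor of $v$ of minimum price, remove $v$ temporarily and descend, going left whenever the left child reports an intersection. A second such tree holds the unmarked objects. Each operation or update costs $O(\tau_0(n)\log(nk))$.

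\emph{Recomputation.} Apply Lemma~\ref{lem:auction} to the current cover, so that $e\le2\gamma\eps\,\OPT$. If $|K|\le3e/\gamma$, then $|K|\le6\eps\,\OPT$, and we return $H\cup K$. Otherwise Lemma~\ref{lem:kernel} gives $2\,\OPT_K\ge(1-\gamma/3)|K|$, and so $|K|\le(2+\gamma)\,\OPT_K$. We may then run $\AAA$ on $K$ and return its answer together with $H$. In both cases the new cover has size
\[
m\ \le\ |H|+c\,\OPT_K+6\eps\,\OPT\ \le\ (c+8\eps)\,\OPT.
\]
Also, $m\le|H|+|K|\le|F|+e\le3\,\OPT$.

\emph{Updates.} Start with no objects and the empty cover. An inserted object joins the cover, and a deleted object leaves it. After a recomputation that returns size $m$, the next one takes place at the end of the $(\lfloor\eps m\rfloor+1)$-th update. Until then, the optimum and the size of the cover each drift by at most $\eps m\le3\eps\,\OPT$, so the ratio is at most $(c+11\eps)/(1-3\eps)$.

The next recomputation starts from a cover of size $O(m+1)$, so its kernel also has size $O(m+1)$. It takes $O(k(m+1))$ operations and $O((m+1)T(n)/n)$ time for $\AAA$. Dividing by the $\Omega(\eps(m+1))$ intervening updates gives the bound.
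\end{proof}

\begin{remark}
In~\cite[Theorem~4.4]{BC25}, there is a further parameter $\delta<\gamma$. The ratio is $c(1+O(\sqrt{\delta/\gamma}+\eps))$ and the time is $\OO(\tau_0(n)/(\delta^2\eps)+T(n)/(\eps n))$. To recover that statement, apply Theorem~\ref{thm:mvc} with $\min\{1/6,\ \eps+\sqrt{\delta/\gamma}\}$ in place of $\eps$. Then $k=O(1/\delta)$, and so $k\log k=O(1/\delta^2)$. The corollaries of~\cite{BC25} for disks, rectangles, and fat boxes follow by supplying the same two oracles as there.
\end{remark}

\section{Bipartite Maximum-Cardinality Matching (MCM)}\label{sec:mcm}

In a bipartite graph, the assignment already contains the matching we want.

\begin{theorem}\label{thm:mcm}
Let $0<\eps\le1/6$, and assume oracle (i) of Theorem~\ref{thm:mvc}. In the bipartite intersection graph of two sets of $O(n)$ objects, a $(1+O(\eps))$-approximate maximum matching and a $(1+O(\eps))$-approximate minimum vertex cover can be maintained in $\OO(\tau_0(n)/\eps^2)$ amortized time.
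\end{theorem}
\begin{proof}
Keep separate trees for the two sides, and recompute by Lemma~\ref{lem:auction} with $k=\lceil1/\eps\rceil$. The pairs of $F$ whose owners lie on a given side form a matching. Let $M$ be the larger of these two matchings. Let the new cover $X$ consist of $H$ and the smaller side of $K$, and put $m=|X|$. By~\eqref{eq:gap},
\[
m\ \le\ |H|+|K|/2\ \le\ |M|+e/2\ \le\ |M|+\eps m.
\]
Handle updates as in Theorem~\ref{thm:mvc}, and also remove from $M$ any edge whose endpoint is deleted. Until the next recomputation, $|X|-|M|\le2\eps m$ and $|X|\ge(1-\eps)m$. No matching is larger than any cover, so both $M$ and $X$ are $(1+O(\eps))$-approximations. Each update costs $O(k/\eps)$ operations, amortized.
\end{proof}

\section{Conclusion}

Inward rounding of labeled coordinates proves the theorems of Bhore and Chan on boxes, and one auction proves their theorems on vertex cover and bipartite matching. Two questions remain.
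\begin{itemize}
\item Is there an equally direct treatment of arbitrary fat objects? Labels preserve the order of coordinates, but not fatness.
\item Can the update time for piercing boxes be made polylogarithmic while the ratio stays $O(\log\log\OPT)$?
\end{itemize}

\appendix
\section{List Labeling}\label{app:label}

We recall the argument of Bender et al.~\cite{BCDFZ02} for Fact~\ref{fact:label}.

\begin{proof}
Let $g=\lceil\log_2N\rceil$ and use labels in $[0,4^g)$. A \emph{range of order $i$} is an interval $[q4^i,(q+1)4^i)$ with $q$ an integer. It is \emph{overfull} if it holds more than $2^i$ items. The range $[0,4^g)$ is never overfull.

Deletions change no labels, and an item inserted into an empty list gets label $0$. Any other new item first copies the label of an adjacent item. We then find the smallest range $R$ containing this label that is not overfull, say of order $i\ge1$. We relabel the items of $R$, in order, with consecutive multiples of $2^i$ in $R$. By walking along the list, both steps take $O(2^i)$ time. Afterwards, every range of order $i'<i$ inside $R$ holds at most $\lceil2^{i'-1}\rceil$ items.

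The range $R'$ of order $i-1$ containing the copied label was overfull. Since the last relabeling of a range strictly containing $R'$, or since the start, it must have received at least $2^{i-1}+1-\lceil2^{i-2}\rceil\ge2^{i-2}$ insertions. Charge $O(1)$ to each of them. An insertion is charged at most once for each order, so its total charge is $O(g)$.
\end{proof}

\end{document}
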